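\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\uc}{\underline c_*}
\newcommand{\oc}{\overline c_*}
\newcommand{\ur}{\underline\rho}
\newcommand{\orr}{\overline\rho}

\begin{document}
\title{Spreading of KPP fronts in arbitrary bounded shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation with a growth rate $g(x-c_1t)$ that is translated at constant speed. Lam, Nadin and Yu found the spreading speed when $g$ is positive and has limits at $\pm\infty$. We treat every bounded measurable $g$. We determine $\log u$ up to $o(t)$ by a variational formula that involves only solutions of the ordinary differential equation $\psi''+g\psi=E\psi$. When $\inf g>0$, this gives the exact minimal and maximal spreading speeds, which may differ. For periodic, almost periodic and stationary ergodic tails the two speeds agree, and we express them through Lyapunov exponents.
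\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t-u_{xx}=u\,(g(x-c_1t)-u)&\text{for }t>0,\ x\in\R,\\
u(0,x)=u_0(x)&\text{for }x\in\R,
\end{cases}
\end{equation}
where $c_1\in\R$, $g\in L^\infty(\R)$, and $u_0\ge0$ is bounded, nontrivial and compactly supported. The equation describes a population whose habitat is displaced at speed $c_1$, for instance by climate change \cite{PL,BDNZ,Li}.

Suppose that $g$ is continuous and positive and has positive limits $g(\pm\infty)$. Lam, Nadin and Yu \cite{LNY}, extending \cite{LY}, proved that the spreading speed then exists. It is the free boundary of a flux-limited solution, in the sense of \cite{IM}, of a Hamilton--Jacobi equation. It depends on $g$ only through $g(\pm\infty)$ and a generalized principal eigenvalue $\Lambda_1$. Giletti, Girardin and Matano \cite{GGM} obtained the same formula for step functions with three values. In \cite{LNY} the limits $g(\pm\infty)$ supply the Hamiltonian on the two sides of the line $x=c_1t$. Without them there may be no limiting equation, because $t^{-1}\log u(t,st)$ need not converge.

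For constant $g>0$ the speed is $2\sqrt g$ \cite{KPP,AW}. For $c_1=0$, G\"artner and Freidlin \cite{GF} computed it in periodic and random media. Freidlin \cite{Fr} and Evans and Souganidis \cite{ES} treated slowly varying coefficients by large deviations and viscosity solutions. For a general fixed medium, Berestycki and Nadin \cite{BN} bounded the minimal speed from below and the maximal speed from above. Their bounds coincide for almost periodic and stationary ergodic media. The two speeds can differ \cite{GGN}.

A moving medium produces two further effects. The front can be locked to the medium \cite{HS,BF}, or pulled by a favourable region far ahead of it \cite{HS,GL}. Recent work gives the logarithmic correction when $g$ has a single jump \cite{LW}, and the speed when the growth rate lies between time-periodic limits \cite{JW}; see also the survey \cite{LWY}. In these two papers the medium is again spatially homogeneous at infinity.

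Our contribution is to remove all structural assumptions on $g$. Theorem \ref{thm:rate} gives the exponential size of $u$ for every bounded $g$, of any sign, and every $c_1$. Theorem \ref{thm:speed} deduces both spreading speeds exactly under the sole condition $\inf g>0$. To our knowledge these formulas are new even for $c_1=0$. For sign-changing $g$ we obtain the maximal speed outside critical cases, where the formula can fail. As applications, we find for every $g$ with $\inf g>0$ the exact range of $c_1$ in which the front is locked, and we extend the explicit formula of \cite{LNY} to oscillating tails. We do not address logarithmic corrections, time-dependent profiles, or the extension to several shifting speeds that is also given in \cite{LNY}.

Two ideas come from earlier work. The first is that the nonlinearity acts only by capping the growth along paths \cite{Fr,ES}. The second is that a bounded part of the medium acts through the number $\Lambda_1-c_1^2/4$ \cite{HS,GGM,LNY}. In place of a limiting equation we use two one-dimensional facts. The solution has an exact expansion with only $e^{O(\sqrt t)}$ relevant terms. Also, the time needed to cross an interval has a log-concave law, which gives lower bounds that are uniform in $g$.

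\subsection*{Organization of the paper}
Section \ref{sec:statements} defines the variational problem and states the main results. Section \ref{sec:appl} derives explicit formulas, taking those results and the lemmas of Section \ref{sec:prelim} for granted. Section \ref{sec:proof} proves the main results and does not use Section \ref{sec:appl}. The appendices contain the proofs of two technical lemmas.

\section{Preliminaries and Statements of Results}\label{sec:statements}

As in \cite{LNY}, the maximal and minimal rightward spreading speeds are
\[
\oc=\inf\Big\{c>0:\lim_{t\to\infty}\sup_{x>ct}u(t,x)=0\Big\},\qquad
\uc=\sup\Big\{c>0:\liminf_{t\to\infty}\inf_{0<x<ct}u(t,x)>0\Big\}.
\]
Leftward speeds follow by reflection. Set $a=c_1/2$, $M=\|g\|_\infty$ and $v(t,y)=u(t,y+c_1t)$. Then
\begin{equation}\label{eq:v}
v_t=\cL v-v^2,\qquad \cL=\partial_y^2+2a\partial_y+g(y).
\end{equation}
Solutions are bounded and lie in $W^{1,2}_{p,\rm loc}$ for $t>0$ and all $p<\infty$. Bounds on $g$ are understood almost everywhere, and $r_+=\max\{r,0\}$ for a real number $r$.

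For an open interval $I$, let
\[
\Lambda(I)=\sup\Big\{\int_I (g\varphi^2-\varphi'^2):\ \varphi\in H^1_0(I),\ \|\varphi\|_2=1\Big\}.
\]
We put
\[
\Lambda_1=\Lambda(\R),\qquad \Lambda_+=\lim_{r\to\infty}\Lambda((r,\infty)),\qquad \Lambda_-=\lim_{r\to\infty}\Lambda((-\infty,-r)),
\]
so that $\inf g\le\Lambda_\pm\le\Lambda_1\le M$. The number $\Lambda_1$ is the eigenvalue used in \cite{LNY}. It is the least $E$ for which
\begin{equation}\label{eq:ode}
\psi''+g\psi=E\psi
\end{equation}
has a positive solution on $\R$; see \cite{BR15}. Finally, let
\[
A=\Lambda_1-a^2,\qquad A_*=\min\{A,0\},\qquad E^*_\pm=\max\{\Lambda_\pm,\ a^2+A_*\}.
\]

\subsection{Routes and their costs}

Let $I(\xi,\beta)$ be the open interval with endpoints $\xi\in\R$ and $\beta\in[-\infty,\infty]$, in either order. Suppose $E>\Lambda(I(\xi,\beta))$. Then \eqref{eq:ode} has a solution $\psi$, unique up to a factor, that is positive on $I(\xi,\beta)\cup\{\xi\}$ and vanishes at $\beta$. If $\beta=\pm\infty$, vanishing means $\psi\in H^1(I(\xi,\beta))$, and we write $\psi=\psi^\pm_E$. For $\xi'\in I(\xi,\beta)$ define
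\[
d(\lambda;\xi,\xi',\beta)=\log\frac{\psi(\xi)}{\psi(\xi')}+a(\xi'-\xi),\qquad\text{where }E=\lambda+a^2 .
\]
We set $d=-\infty$ if $\lambda+a^2\le\Lambda(I(\xi,\beta))$. The function $e^{\lambda t-ay}\psi(y)$ solves $V_t=\cL V$, and it changes by the factor $e^{-d}$ between $\xi$ and $\xi'$.

\begin{definition}
A \emph{route} to an integer $m\ne0$ is a sequence of integers $\Gamma=(z_0,\dots,z_N)$ with $z_0=0$ and $z_N=m$, such that $z_{i+1}$ lies strictly between $z_{i-1}$ and $z_i$ for $1\le i<N$. The segment from $z_{i-1}$ to $z_i$ is the $i$th \emph{leg}. Its \emph{wall} is the point $z_i+\operatorname{sgn}(z_i-z_{i-1})$. The route $(0,m)$ is called \emph{direct}.
\end{definition}

Let $|\Gamma|$ be the total length of the legs. Running through them in unit steps gives a walk $\xi_0,\dots,\xi_{|\Gamma|}$. If the $j$th step lies on a leg with wall $\beta_j$, we write $d_j(\lambda)=d(\lambda;\xi_{j-1},\xi_j,\beta_j)$.

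\begin{definition}
A pair $(\kappa,\theta)\in\R\times\R^{|\Gamma|}$ is \emph{admissible} if
\[
0<\theta_1\le\theta_2\le\dots\le\theta_{|\Gamma|}\le1\qquad\text{and}\qquad \kappa>\theta_1A_* .
\]
The \emph{cost} of $\Gamma$ at time $t$ is
\begin{equation}\label{eq:cost}
W_\Gamma(t)=\sup_{(\kappa,\theta)\text{ admissible}}F_\Gamma(t;\kappa,\theta),\qquad
F_\Gamma(t;\kappa,\theta)=\sum_{j=1}^{|\Gamma|}\theta_j\,d_j(\kappa/\theta_j)-\kappa t .
\end{equation}
Let $W(t,m)$ be the infimum of $W_\Gamma(t)$ over all routes to $m$. Let $W^\infty(t,m)$ be the cost of the direct route when its wall is moved to $\operatorname{sgn}(m)\infty$. Both functions are set equal to $-A_*t$ for $m=0$. For real $y$ they are evaluated at $m=\lfloor y\rfloor$.
\end{definition}

For each route, \eqref{eq:cost} is a concave maximization in finitely many variables. Informally, the turns of a route let the population use a favourable spot beyond $m$ and then come back. The increments of $\theta$ are Lagrange multipliers for the constraint that $u$ stays bounded.

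\subsection{Main results}

\begin{Theorem}\label{thm:rate}
Let $g\in L^\infty(\R)$, $c_1\in\R$ and $L>0$. As $t\to\infty$,
\[
\log u(t,x)=-W(t,x-c_1t)+o(t)\qquad\text{uniformly for }|x|\le Lt .
\]
If $A>0$, the error is $O(t^{2/3})$. If $A\le0$, the statement also holds with $W^\infty$ in place of $W$.
\end{Theorem}

Define the lower and upper rate functions
\[
\ur(s)=\liminf_{t\to\infty}\frac{W(t,(s-c_1)t)}t,\qquad
\orr(s)=\limsup_{t\to\infty}\frac{W(t,(s-c_1)t)}t .
\]
They do not depend on $u_0$. We use the convention $\sup\emptyset=0$.

\begin{Theorem}\label{thm:speed}
Let $g\in L^\infty(\R)$ and $c_1\in\R$.
\begin{itemize}
\item[\rm(a)] If $\inf g>0$, then
\begin{equation}\label{eq:speeds}
\uc=\sup\{s\ge0:\orr(s)=0\},\qquad \oc=\sup\{s\ge0:\ur(s)=0\}.
\end{equation}
\item[\rm(b)] For $g$ of any sign, the formula for $\oc$ holds for the profile $g+r$ for all but countably many $r\in\R$.
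\end{itemize}
\end{Theorem}

\begin{remark}
The exceptional values in (b) do occur. Let $g$ be smooth with $\limsup_{|y|\to\infty}g<0$, and let $c_1=2\sqrt{\Lambda_1}>0$. Then $\ur(c_1)=0$. However, $u\to0$ uniformly by \cite{BR08}, so $\oc=0$.
\end{remark}

\begin{remark}
Theorems \ref{thm:rate} and \ref{thm:speed}(a) extend to reaction terms $f(x-c_1t,u)$ with $gu-K_1u^2\le f\le gu-K_2u^2$, where $K_1\ge K_2>0$. Indeed, the solution then lies between constant multiples of two solutions of \eqref{eq:main}.
\end{remark}

\section{Applications and Explicit Formulas}\label{sec:appl}

If $\inf g>0$, comparison with the homogeneous equation gives $\uc\ge2\sqrt{\inf g}>0$. We use this below without comment.

\subsection{Locking and nonlocal pulling for a general profile}

For $a>\sqrt{\Lambda_1}$ and $m\ge1$, put
\[
\mu_j(E)=\log\frac{\psi_E^-(1-j)}{\psi_E^-(-j)},\qquad
T(m)=\inf\Big\{\sum_{j=1}^m\frac{a-\mu_j(E_j)}{a^2-E_j}:\ \Lambda_1<E_1\le\dots\le E_m<a^2\Big\}.
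\]

\begin{theorem}\label{thm:tri}
Let $g\in L^\infty(\R)$ with $\inf g>0$.
\begin{itemize}
\item[\rm(a)] If $c_1<2\sqrt{\Lambda_+}$, then $\oc>c_1$.
\item[\rm(b)] If $2\sqrt{\Lambda_+}\le c_1\le2\sqrt{\Lambda_1}$, then $\uc=\oc=c_1$.
\item[\rm(c)] If $c_1>2\sqrt{\Lambda_1}$, then
\[
\uc=c_1-\limsup_{m\to\infty}\frac m{T(m)},\qquad \oc=c_1-\liminf_{m\to\infty}\frac m{T(m)}<c_1 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) We may assume $c_1>0$. By Lemma \ref{lem:ode}(e), there are $\eta>0$ and intervals $I_n$ of bounded length, centred at points $y_n\to\infty$, with $\Lambda(I_n)-a^2\ge2\eta$. Let $\varphi_n$ be the principal Dirichlet eigenfunction of $\cL$ on $I_n$, with maximum $1$. Harnack's inequality gives $v(1+y_n,\cdot)\ge e^{-Cy_n}$ on $I_n$. The function $e^{-Cy_n+\eta r}\varphi_n$ of $(r,y)$ is a subsolution of \eqref{eq:v} as long as it is at most $\eta$. Hence $\sup_{I_n}v(t_n,\cdot)\ge\eta$ at some time $t_n\in[y_n,C'y_n]$. This gives $\oc\ge c_1+1/C'$.

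(b) Whenever $a\ge\sqrt{\Lambda_+}$, we may let $E\downarrow a^2$ in Lemma \ref{lem:par}(c). Since $\psi_E^+$ is bounded near $+\infty$, we get
\begin{equation}\label{eq:ahead}
\ur(s)\ge a(s-c_1)>0\qquad\text{for }s>c_1 .
\end{equation}
In case (b) we also have $\orr(c_1)=-A_*=0$. Now apply \eqref{eq:speeds}.

(c) Here $\ur(c_1)=-A>0$ and \eqref{eq:ahead} holds, so only $0<s<c_1$ matters. We estimate $W^\infty(t,-m)$ for $t\ge m/c_1$. We have $d_j(\lambda)=\mu_j(\lambda+a^2)-a$. By Lemma \ref{lem:ode}(a), $|\mu_j(E)|\le\sqrt{E-\inf g}$ for $E>\Lambda_1$.

If $\kappa\ge0$, then $\theta_jd_j(\kappa/\theta_j)\le\theta_j(\sqrt{a^2+\kappa/\theta_j}-a)\le\kappa/c_1$, so $F_\Gamma\le0$. If $\kappa<0$, put $E_j=a^2+\kappa/\theta_j$. Admissibility then means that $\Lambda_1<E_1\le\dots\le E_m$ and $|\kappa|\le a^2-E_m$, and
\[
F_\Gamma=|\kappa|\Big(t-\sum_{j=1}^m\frac{a-\mu_j(E_j)}{a^2-E_j}\Big).
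\]
In the variable $q=1/(a^2-E)>1/|A|$, the $j$th summand is $q\,(a-\mu_j(a^2-1/q))$. This is convex in $q$, because $\mu_j$ is concave. It lies between $bq$ and $2aq$, where $b=a-\sqrt{a^2-\inf g}>0$. Hence it is nondecreasing for $q\ge1/\delta$, with $\delta\in(0,|A|)$ independent of $j$. So $T(m)$ is unchanged if we require $E_m\le a^2-\delta$. It follows that $m/C\le T(m)\le Cm$ and
\[
\delta\,(t-T(m))_+\le W^\infty(t,-m)\le|A|\,(t-T(m))_+ .
\]
Thus $\orr(s)=0$ if and only if $\liminf T(m)/m\ge1/(c_1-s)$. The same holds for $\ur$ with $\limsup$. We conclude by \eqref{eq:speeds}.
\end{proof}

\subsection{Tails with a Lyapunov exponent}

We consider the following conditions.
\begin{itemize}
\item[(L$_\pm$)] For each $E>\Lambda_\pm$, the limit $\gamma_\pm(E)=-\lim_{y\to\pm\infty}|y|^{-1}\log\psi_E^\pm(y)$ exists.
\item[(U$_\pm$)] $\Lambda(I(\pm pm,\pm qm))\to\Lambda_\pm$ as $m\to\infty$, for all $0<p<q$.
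\end{itemize}
Since $\psi^\pm_E$ is bounded near $\pm\infty$, Lemma \ref{lem:ode}(a) gives $0\le\gamma_\pm(E)\le\sqrt{E-\inf g}$. The next lemma is proved in Appendix \ref{app:tails}. It has a mirror version at $-\infty$.

\begin{lemma}\label{lem:tails}
Suppose $g-g_*\to0$ at $+\infty$. Assume that $g_*$ is periodic, or Bohr almost periodic, or a typical sample of a bounded stationary ergodic process. Then {\rm(L$_+$)} and {\rm(U$_+$)} hold, and $g$ has the same $\Lambda_+$ and $\gamma_+$ as $g_*$.
\end{lemma}

No sign condition on $g$ is needed in the next statement.

\begin{proposition}\label{prop:rho}
Let $\sigma=s-c_1\ne0$, let $\pm$ be the sign of $\sigma$, and assume {\rm(L$_\pm$)}. Then $\ur(s)$ equals
\[
\rho(s):=\sup_{E>E^*_\pm}\big(|\sigma|\gamma_\pm(E)+a\sigma+a^2-E\big)_+ .
\]
If in addition {\rm(U$_\pm$)} holds or $A\le0$, then $\orr(s)=\rho(s)$ as well.
\end{proposition}

\begin{proof}
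By reflection we may take $\sigma>0$. Lemma \ref{lem:par}(c) and the boundedness of $u$ give $\ur(s)\ge\rho(s)$.

For the converse, fix $\ep\in(0,1/2)$ and let $\Gamma$ be the direct route to $m=\lfloor\sigma t\rfloor$. Take an admissible pair with $F_\Gamma\ge0$, so that $|\kappa|\le C$ by Lemma \ref{lem:cost}. Put $\lambda_j=\kappa/\theta_j>A_*$. We claim that
\begin{equation}\label{eq:level}
\lambda_j+a^2>E^*_+-\ep\qquad\text{for }j\le(1-\ep)m
\end{equation}
along a sequence of times tending to infinity, and for all large $t$ under either additional hypothesis. If $A\le0$, this is clear because $E_+^*=\Lambda_1$. In general, $d_j(\lambda_j)>-\infty$ forces $\lambda_j+a^2>\Lambda(((1-\ep)m,m))$. Under (U$_+$) this eigenvalue tends to $\Lambda_+$. Without (U$_+$), Lemma \ref{lem:ode}(e) gives intervals $I_n\subset(n^2,\infty)$ with $|I_n|\le n$ and $\Lambda(I_n)\to\Lambda_+$, and we take $m=\lceil\sup I_n\rceil$. This proves the claim.

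Write $F_\Gamma=\sum_jf_j+O(1)$, where $f_j=\theta_j(d_j(\lambda_j)-\lambda_j/\sigma)$. By \eqref{eq:term} and admissibility, $f_j\le C\sqrt{\theta_j}$. So the indices with $\theta_j<\ep$, $j\le\ep m$ or $j>(1-\ep)m$ contribute at most $C\sqrt\ep\,m$.

For the remaining indices, $\lambda_j\le C/\ep$. Both $\theta_j$ and $\lambda_j$ are monotone in $j$. So these indices split into at most $K_\ep$ groups of consecutive integers, on each of which $\theta_j$ and $\lambda_j$ vary by at most $\ep$. For a group $G$, use \eqref{eq:level} to choose $\lambda^*\in E^*_+-a^2+\{\ep,2\ep,\dots\}$ with $\lambda_j\le\lambda^*\le\lambda_j+2\ep$ on $G$. Only finitely many values of $\lambda^*$ occur for a given $\ep$. By Lemma \ref{lem:ode}(a), $d_j(\lambda^*)-\lambda^*/\sigma\le C$, with $C$ independent of $\ep$. Since $d_j$ is nondecreasing, we obtain
\[
f_j\le\big(\min_G\theta\big)\big(d_j(\lambda^*)-\lambda^*/\sigma\big)+C\ep\qquad\text{for }j\in G .
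\]
For large $m$ we have $\Lambda((\ep m-1,\infty))\le\lambda^*+a^2-\ep/2$. By Lemma \ref{lem:ode}(c), moving the wall to $+\infty$ therefore changes $\sum_Gd_j(\lambda^*)$ by $O_\ep(1)$. Then (L$_+$) gives
\[
\sum_Gd_j(\lambda^*)=|G|\,\big(\gamma_+(\lambda^*+a^2)+a\big)+o(m).
\]
Hence $\sum_Gf_j\le|G|(\rho(s)/\sigma+C\ep)+o(m)$. Summing over the groups gives $W_\Gamma(t)\le(\rho(s)+C\sqrt\ep+o(1))t$ at the times for which \eqref{eq:level} holds. Let $\ep\to0$.
\end{proof}

Together with Theorem \ref{thm:tri}(b), the next result covers every $c_1\in\R$.

\begin{theorem}\label{thm:explicit}
Let $g\in L^\infty(\R)$ with $\inf g>0$.
\begin{itemize}
\item[\rm(a)] If $c_1<2\sqrt{\Lambda_+}$ and {\rm(L$_+$)} holds, then
\[
\oc=c_1+\inf\Big\{\frac{E-a^2}{\gamma_+(E)+a}:\ E>\Lambda_+,\ \gamma_+(E)+a>0\Big\}.
\]
If {\rm(U$_+$)} also holds, then $\uc=\oc$.
\item[\rm(b)] If $c_1>2\sqrt{\Lambda_1}$ and {\rm(L$_-$)} holds, then
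\[
\uc=\oc=c_1-\sup_{\Lambda_1<E<a^2}\frac{a^2-E}{a-\gamma_-(E)} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We use $\gamma_\pm(E)<\sqrt E$ and the inequality $2|a|(\sqrt E-|a|)\le E-a^2$.

(a) By Theorem \ref{thm:tri}(a), only $s>\max\{c_1,0\}$ matters. For such $s$, we have $\rho(s)=0$ if and only if $\sigma(\gamma_+(E)+a)\le E-a^2$ for all $E>E_+^*$. If $a^2<\Lambda_+$, then $E_+^*=\Lambda_+$, and the values of $E$ with $\gamma_++a\le0$ impose no condition. If $a\le-\sqrt{\Lambda_+}$, then $E_+^*\le a^2$ and $\sigma\ge2|a|$. The values $E\le a^2$ then have $\gamma_++a<0$ and impose no condition, by the inequality above. In both cases the formula follows from \eqref{eq:speeds}.

(b) For $0<s<c_1$, we have $\rho(s)=0$ if and only if $|\sigma|(\gamma_-(E)-a)\le E-a^2$ for all $E>\Lambda_1$. Since $|\sigma|<2a$, this is automatic for $E\ge a^2$. The other values of $E$ give the formula.
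\end{proof}

\begin{remark}
If $g(\pm\infty)$ exist, then $\Lambda_\pm=g(\pm\infty)$ and $\gamma_\pm(E)=\sqrt{E-g(\pm\infty)}$. In the variable $\mu=a\pm\gamma_\pm$, both formulas become the infimum of $\mu+g(\pm\infty)/\mu$. In (a) this gives $2\sqrt{g(+\infty)}$. In (b) it gives
\[
\mu+\frac{g(-\infty)}\mu,\qquad \mu=\min\big\{\sqrt{g(-\infty)},\ a-\sqrt{\Lambda_1-g(-\infty)}\big\}.
\]
With Theorem \ref{thm:tri}(b), these are the four regimes of \cite{LNY}. For $c_1=0$, part (a) has the form of the G\"artner--Freidlin formula \cite{GF}. Part (b) requires nothing of the tail at $+\infty$.
\end{remark}

Condition (U$_+$) cannot be dropped, even if $g$ is constant outside a set of density zero.

\begin{example}\label{ex}
Let $g=r+\sum_nb(\cdot-y_n)$, where $r>0$, the function $b\ge0$ is bounded, nontrivial and supported in $[-1,1]$, $y_n>0$, and $y_{n+1}/y_n\to\infty$. Let $\Lambda_b>r$ be the eigenvalue $\Lambda_1$ of $r+b$. If $c_1<2\sqrt{\Lambda_b}$, then
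\[
\uc=\max\{c_1,2\sqrt r\},\qquad \oc=\mu+\frac r\mu\quad\text{with }\mu=\max\{\sqrt r,\ a+\sqrt{\Lambda_b-r}\}.
\]
In particular $\uc<\oc$ whenever $2\sqrt r\le c_1<2\sqrt{\Lambda_b}$.

Indeed, $\Lambda_+=\Lambda_b$ by Lemma \ref{lem:ode}(e), and $\gamma_+(E)=\sqrt{E-r}$ by Appendix \ref{app:tails}. So Theorem \ref{thm:explicit}(a) gives $\oc$. If $c_1>0$ then $\orr(c_1)=0$, and hence $\uc\ge\max\{c_1,2\sqrt r\}$ in all cases. Conversely, choose $p>0$ with $p+r/p=\max\{c_1,2\sqrt r\}$, and let $\lambda=p^2-c_1p+r\ge0$. Put $t_n=\sqrt{y_ny_{n+1}}$. We have $g=r$ on $(y_n+1,y_{n+1}-1)$. For large $n$ and $t\le t_n$, the maximum principle on this interval and Lemma \ref{lem:par}(a) give
\[
v(t,y)\le Ce^{\lambda t-p(y-y_n)}+Ce^{Ct_n-y_{n+1}} .
\]
So $u(t_n,st_n)\to0$ for every $s>p+r/p$.
\end{example}

\section{Preliminary Results}\label{sec:prelim}

Constants denoted by $C$ may depend on $g$, $c_1$, $u_0$ and $L$. They do not depend on $t$ or on the route.

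\subsection{The ordinary differential equation}

Put $k(E)=\sqrt{(E-\inf g)_+}$ and $\bar\lambda=M+1+2|a|$. For a bounded interval $J=(\alpha,\beta)$, let $\Delta_J(E)=\chi(\beta)$, where $\chi$ solves \eqref{eq:ode} with $\chi(\alpha)=0$ and $\chi'(\alpha)=1$. Constancy of the Wronskian shows that the two endpoints play symmetric roles. The function $\Delta_J$ is entire of order $1/2$. Its zeros are simple and are the Dirichlet eigenvalues $\Lambda(J)=e_1>e_2>\cdots$; see \cite{PT}. For $E>\Lambda(J)$ we have $\Delta_J(E)>0$, and Hadamard's theorem gives
\begin{equation}\label{eq:had}
\frac{\Delta_J(E+\zeta)}{\Delta_J(E)}=\prod_{n\ge1}\Big(1+\frac{\zeta}{E-e_n}\Big).
\end{equation}
In particular, $\Delta_J$ is increasing on $(\Lambda(J),\infty)$.

\begin{lemma}\label{lem:ode}
Let $I=I(\xi,\beta)$ and $E=\lambda+a^2>\Lambda(I)$. Let $\xi'\in I$ be at distance at least $1$ from both endpoints, and write $d=d(\lambda;\xi,\xi',\beta)$ and $k=k(E)$.
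\begin{itemize}
\item[\rm(a)] A positive solution $\phi$ of \eqref{eq:ode} on an interval $(\alpha_1,\alpha_2)$, bounded or not, satisfies
\[
-k-\frac1{\alpha_2-y}\le\frac{\phi'(y)}{\phi(y)}\le k+\frac1{y-\alpha_1}.
\]
Consequently $d\le(\sqrt{\lambda_+}+C)|\xi'-\xi|$.
\item[\rm(b)] $d$ is nondecreasing and concave in $\lambda$, and $d\ge|\xi'-\xi|$ if $\lambda\ge\bar\lambda$.
\item[\rm(c)] $d=\log\Delta_{I(\xi,\xi')}(E)+a(\xi'-\xi)+\log Q$ with $0<Q\le2k+2$. If $E\ge\max\{\Lambda(I)+\ep,-M\}$ with $0<\ep\le1$, then $Q\ge\ep/(2M+2)$.
\item[\rm(d)] If $J'\subset J$ are bounded intervals, $|J'|\ge1$ and $E>\Lambda(J)$, then
\[
\log\Delta_J(E)\le(k+1)|J|,\qquad \log\Delta_J(E)\le\log\Delta_{J'}(E)+(k+1)(|J|-|J'|).
\]
\item[\rm(e)] For every interval $J$ and $R>0$, $\ \Lambda(J)\le\sup\{\Lambda(J'):J'\subset J,\ |J'|\le R\}+\pi^2/R^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $q=-\phi'/\phi$ satisfies $q'\ge q^2-k^2$, so $q'\ge(q-k)^2$ where $q>k$. If $q(y)>k+1/(\alpha_2-y)$, then $q$ blows up before $\alpha_2$, which is impossible. The other bound is symmetric.

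(b) Let $\phi>0$ on $I\cup\{\xi\}$ satisfy $\phi''+g\phi\le E\phi$. The maximum principle gives
\begin{equation}\label{eq:min}
\psi/\psi(\xi)\le\phi/\phi(\xi)\qquad\text{on }I .
\end{equation}
For infinite $\beta$, use that $\psi/\psi(\xi)$ is the limit of the solutions with finite walls. Monotonicity follows by taking for $\phi$ the solution $\psi$ at a lower value of $E$. Concavity follows by taking the geometric mean of the solutions at two values of $E$. For the last claim, take $\phi=e^{-(1+|a|)|y-\xi|}$.

(c) Say $\xi<\beta$, and let $\chi$ solve \eqref{eq:ode} with $\chi(\xi)=0$ and $\chi'(\xi)=1$. Equating the values of the Wronskian at $\xi$ and $\xi'$ gives $\psi(\xi)=\chi(\xi')\psi(\xi')Q$, where $Q=(\chi'/\chi-\psi'/\psi)(\xi')$. This is the identity, and (a) gives $Q\le2k+2$. Let $\varphi=\chi/\chi(\xi')$ on $(\xi,\xi')$ and $\varphi=\psi/\psi(\xi')$ on $(\xi',\beta)$. Integration by parts gives $Q=\int_I(\varphi'^2+(E-g)\varphi^2)$. Under the stated condition, $Q\ge\ep\int\varphi^2$ and
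\[
1=\varphi(\xi')^2\le\int(\varphi'^2+\varphi^2)\le Q+(2M+1)\int\varphi^2\le\frac{2M+2}{\ep}\,Q .
\]

(d) Integrate the upper bound in (a) for $\chi$. For the second inequality, move one endpoint at a time.

(e) This is the localization argument of \cite{Lieb}. Let $\omega(y)=\sqrt{2/R}\cos(\pi y/R)$ for $|y|<R/2$, and $\omega=0$ elsewhere. For $\varphi\in H_0^1(J)$ put $\varphi_z=\omega(\cdot-z)\varphi$. Then $\iint\varphi_z^2\,dy\,dz=\int\varphi^2$, and
\[
\iint(g\varphi_z^2-\varphi_z'^2)\,dy\,dz=\int(g\varphi^2-\varphi'^2)-\frac{\pi^2}{R^2}\int\varphi^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
For every route and every admissible pair, $\kappa>A_*$ and
\begin{equation}\label{eq:term}
\theta_jd_j(\kappa/\theta_j)\le\sqrt{\theta_j\kappa_+}+C\theta_j .
\end{equation}
Moreover,
\begin{equation}\label{eq:apriori}
(|\Gamma|-\bar\lambda t)_+\le W_\Gamma(t)\le\frac{|\Gamma|^2}{4t}+C(|\Gamma|+t).
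\end{equation}
If $|\Gamma|\le L't$, then $F_\Gamma(t;\kappa,\theta)\ge0$ implies $|\kappa|\le C(L')$, and $W_\Gamma(t+2)\ge W_\Gamma(t)-2C(L')$. The same statements hold for $W^\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:ode}(a) gives \eqref{eq:term}. Hence $F_\Gamma\le(\sqrt{\kappa_+}+C)|\Gamma|-\kappa t$, which gives the upper bounds on $W_\Gamma$ and $\kappa$. For the lower bound, take $\theta_j\equiv\theta$ and $\kappa=\theta\bar\lambda$, with $\theta=1$ or $\theta\to0$, and use Lemma \ref{lem:ode}(b). Finally, replacing $t$ by $t+2$ changes $F_\Gamma$ by $-2\kappa$.
\end{proof}

\subsection{Parabolic estimates}

\begin{lemma}\label{lem:par}
\begin{itemize}
\item[\rm(a)] $u\le C\min\{1,e^{(M+1)t-|x|}\}$. For each $K>0$, Harnack's inequality
\[
u(t+r,x')\ge e^{-C_Kr}u(t,x)\qquad\text{holds for }t,r\ge1,\ |x'-x|\le Kr .
\]
The same inequality holds for $v$.
\item[\rm(b)] $v(t,y)\le C_ye^{A_*t}$ for each $y$, and $\log v(t,0)\ge A_*t-o(t)$. If $A>0$, then $\inf_{t\ge1}v(t,0)>0$.
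\item[\rm(c)] If $E>E^*_\pm$, there is $C_E$ such that $v(t,y)\le C_Ee^{(E-a^2)t-ay}\psi_E^\pm(y)$ for $t\ge0$ and $\pm y\ge C_E$.
\item[\rm(d)] If $\inf g>0$, there is $\delta>0$ such that $u(t+r,x)\ge\delta\min\{1,e^{\delta r}u(t,x)\}$ for $t,r\ge1$ and $x\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The upper bound follows by comparison. Thus $u$ solves a linear equation with bounded coefficients, and we iterate the local parabolic Harnack inequality.

(b) There is $\phi>0$ on $\R$ with $\cL\phi=A\phi$. So $v\le Ce^{At}\phi$, and also $v\le C$. Given $\eta>0$, choose $I=(-r,r)$ with $\Lambda(I)>\Lambda_1-\eta$. Let $\varphi$ be the principal Dirichlet eigenfunction of $\cL$ on $I$, with maximum $1$. For $\delta\le\eta$, the function $\delta e^{\min\{A-2\eta,0\}t}\varphi$ is a subsolution of \eqref{eq:v}. For small $\delta$ it lies below $v$ at time $1$. This gives both lower bounds.

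(c) Choose $r$ beyond the support of $u_0$ with $\Lambda((r,\infty))<E$. Since $E-a^2>A_*$, part (b) gives the inequality at $y=r$. The maximum principle extends it to $y>r$. The other sign is symmetric.

(d) Let $b=\sqrt{\inf g/2}$. If $z'=z(b^2-z)$ and $z>0$, then $z(t)\cos(b(\cdot-x))$ is a subsolution of \eqref{eq:main} on $|\cdot-x|<\pi/(2b)$. By the local Harnack inequality, we may start it at time $t+1$ with $z=u(t,x)/C$.
\end{proof}

\subsection{Crossing an interval}

Let $t$ be large, and put $\ell=\lceil t^{1/2}\rceil$ and $R=\lceil t^{1/6}\rceil$. Given $\alpha,\alpha'$ with $1\le|\alpha'-\alpha|\le\ell$, let $J$ be the open $R$-neighbourhood of $I(\alpha,\alpha')$. Define
\[
\nu=\Lambda(J)-a^2,\qquad D(\lambda)=\log\Delta_J(\lambda+a^2)+a(\alpha'-\alpha),\qquad
\Phi(\tau)=\inf_{\lambda>\nu}\{\lambda\tau-D(\lambda)\}.
\]
By \eqref{eq:had}, $D'(\lambda)=\sum_n(\lambda+a^2-e_n)^{-1}$ decreases from $\infty$ to $0$ on $(\nu,\infty)$, and $D(\lambda)\to\infty$ as $\lambda\to\infty$. So for each $\tau>0$ the infimum is attained at the unique $\lambda$ with $D'(\lambda)=\tau$. The function $\Phi$ is concave and $C^1$, with $\Phi'(\tau)=\lambda$, and $\Phi(\tau)\to-\infty$ as $\tau\to0$.

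\begin{lemma}\label{lem:cross}
For $t_0\ge1$ and $0<\tau\le t$,
\[
\log v(t_0+\tau+3R,\alpha')\ge\min\big\{\log v(t_0,\alpha)+\Phi(\tau),\ \Phi(\tau)-C\ell,\ -C\ell\big\}-CR,
\]
where $C$ does not depend on $\alpha$, $\alpha'$, $t_0$, $\tau$ or $t$.
\end{lemma}

The proof is in Appendix \ref{app:cross}.

\section{Proof of Main Results}\label{sec:proof}

We first prove Theorem \ref{thm:rate}. Let $y=x-c_1t$ with $|x|\le Lt$, and let $m=\lfloor y\rfloor$. The case $m=0$ follows from Lemma \ref{lem:par}(a),(b), so assume $m\ne0$. Applying \eqref{eq:apriori} to the direct route gives $W(t,m)\le Ct$. Hence there is $L'$ such that, for $t\ge1$,
\begin{equation}\label{eq:long}
\min\{W_\Gamma(t),W_\Gamma(t+2)\}\ge W(t,m)+|\Gamma|/2\qquad\text{whenever }|\Gamma|>L't .
\end{equation}
The legs of a route have distinct lengths. So a route has at most $\sqrt{2|\Gamma|}$ legs. Also, the number of routes to $m$ of length $n$ is at most the number of partitions of $n$, which is at most $e^{3\sqrt n}$.

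\subsection{The upper bound}

By reflection we may assume $m>0$. Let $w$ solve \eqref{eq:v} with initial datum $\mathbf 1_{[-1,0]}$. For $K\ge1$, the function $Kw$ is a supersolution, and $u_0\le Kw(1,\cdot)$ for large $K$. With Harnack's inequality this gives
\[
v(t,y)\le Cw(t+2,m).
\]
By Lemma \ref{lem:par}, there is $M_0$ with $w\le M_0$ and $w(r,0)\le M_0e^{A_*r}$ for all $r\ge0$.

\medskip\noindent\textbf{Step 1: expansion over routes.}
For integers $\alpha\ne\beta$ and a bounded function $h\ge0$ of time, let $V[\alpha,\beta,h]$ solve the linear problem
\[
V_t=\cL V-wV\ \text{ in }I(\alpha,\beta),\qquad V(0,\cdot)=0,\qquad V(\cdot,\alpha)=h,\qquad V(\cdot,\beta)=0 .
\]
For an integer $z\in I(\alpha,\beta)$, let $z^*$ be its neighbour in the direction of $\beta$, and put $h_z=V[\alpha,z^*,h](\cdot,z)$. By uniqueness,
\[
V[\alpha,z^*,h]-V[\alpha,z,h]=V[z,\alpha,h_z]\qquad\text{on }I(\alpha,z).
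\]
If $m\in I(\alpha,\beta)$, summing over $z$ gives
\[
V[\alpha,\beta,h](\cdot,m)=h_m+\sum_{z\in\mathbb Z\cap I(m,\beta)}V[z,\alpha,h_z](\cdot,m).
\]
Apply the same identity to each term of the sum, and repeat. The intervals shrink strictly, so the process ends. We start from $\alpha=0$ and $h=w(\cdot,0)$. Then $V[0,\beta,h]\uparrow w$ as $\beta\to\infty$, by uniqueness of bounded solutions on the half-line. We obtain
\begin{equation}\label{eq:expand}
w(\cdot,m)=\sum_{\Gamma}h^\Gamma_N ,
\end{equation}
where the sum runs over all routes $\Gamma=(z_0,\dots,z_N)$ to $m$. Here
\[
h_0^\Gamma=w(\cdot,0),\qquad V_i=V[z_{i-1},z_i^*,h^\Gamma_{i-1}],\qquad h_i^\Gamma=V_i(\cdot,z_i),
\]
and $z_i^*$ is the wall of the $i$th leg. By induction and comparison, $0\le V_i\le w\le M_0$.

\medskip\noindent\textbf{Step 2: the bound for one route.}
Fix an admissible pair with $F_\Gamma>-\infty$, and let $b_j=\sum_{i\le j}\theta_id_i(\kappa/\theta_i)$. If step $j$ lies on leg $i$, put $H_j=V_i(\cdot,\xi_j)/M_0\le1$. Also put $H_0=w(\cdot,0)/M_0$ and $\theta_0=\theta_1$. We claim that
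\begin{equation}\label{eq:induct}
H_j(r)^{\theta_j}\le e^{\kappa r-b_j}\qquad\text{for all }r\ge0 .
\end{equation}
For $j=0$ this holds because $\kappa>\theta_1A_*$. Assume it for $j-1$. Since $H_{j-1}\le1$ and $\theta_j\ge\theta_{j-1}$, we have
\[
H_{j-1}(r)\le e^{\lambda r-b_{j-1}/\theta_j},\qquad\text{where }\lambda=\kappa/\theta_j .
\]
On $I(\xi_{j-1},\beta_j)$, the function $V_i/M_0$ is a subsolution of $V_t=\cL V$. It vanishes initially and at $\beta_j$, and it equals $H_{j-1}$ at $\xi_{j-1}$. Let $\psi$ be the solution that defines $d_j(\lambda)$. By the maximum principle,
\[
\frac{V_i(r,\xi)}{M_0}\le e^{\lambda r-b_{j-1}/\theta_j}\,e^{-a(\xi-\xi_{j-1})}\frac{\psi(\xi)}{\psi(\xi_{j-1})} .
\]
At $\xi=\xi_j$ this is \eqref{eq:induct}.

Since $H_j\le H_j^{\theta_j}$, taking $j=|\Gamma|$ and optimizing over the pair gives $h_N^\Gamma(r)\le M_0e^{-W_\Gamma(r)}$. Insert this in \eqref{eq:expand} with $r=t+2$. Use Lemma \ref{lem:cost} for the routes with $|\Gamma|\le L't$, and \eqref{eq:long} for the others. By the count of routes,
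\begin{equation}\label{eq:upper}
\log v(t,y)\le-W(t,m)+C\sqrt t .
\end{equation}
The induction of Step 2 also applies to $w$ itself, on the half-lines $(j-1,\infty)$. It gives $\log v(t,y)\le-W^\infty(t,m)+C$.

\subsection{The lower bound}

By \eqref{eq:long}, it suffices to consider routes with $|\Gamma|\le L't$. For such a route we prove
\begin{equation}\label{eq:lower}
\log v(t,y)\ge-W_\Gamma(t)-Ct^{2/3}-e(t),\qquad
e(t)=\sup_{0\le\tau\le t}\big(A_*\tau-\log v(1+\tau,0)\big)_+ .
\end{equation}
By Lemma \ref{lem:par}(b), $e(t)=o(t)$, and $e$ is bounded if $A>0$.

Cut the legs at integers into pieces of length at most $\ell$. We need $n\le|\Gamma|/\ell+N\le C\sqrt t$ pieces, so $nR\le Ct^{2/3}$. Number them in the order of travel. The $i$th piece goes from $\alpha_i$ to $\alpha_i'$. Let $J_i,\nu_i,D_i,\Phi_i$ be the objects of Lemma \ref{lem:cross} for this piece. Put $\Phi_0(\tau)=A_*\tau$ and $t'=t-2-3nR$.

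\medskip\noindent\textbf{Step 1: chaining.}
Choose times $\tau_0\ge0$ and $\tau_1,\dots,\tau_n>0$ with sum $t'$. We have $\log v(1+\tau_0,0)\ge\Phi_0(\tau_0)-e(t)$. Apply Lemma \ref{lem:cross} to each piece in turn. This ends at the point $(t-1,m)$, and Harnack's inequality takes us to $(t,y)$. The terms $C\ell$ appear inside a minimum, so they do not accumulate. By induction,
\begin{equation}\label{eq:chain}
\log v(t,y)\ge\min\{\Psi(\tau),0\}-C\ell-CnR-e(t),\qquad
\Psi(\tau)=\min_{0\le k\le n}\sum_{i=k}^n\Phi_i(\tau_i).
\end{equation}

\medskip\noindent\textbf{Step 2: the optimal times.}
The function $\Psi$ is concave, and it tends to $-\infty$ when some $\tau_i$ with $i\ge1$ tends to $0$. So it attains its maximum $\Psi^*$ at some point $\tau$. If $\Psi^*\ge0$, then \eqref{eq:lower} follows from $W_\Gamma\ge0$. Assume $\Psi^*<0$, and put $\lambda_i=\Phi_i'(\tau_i)>\nu_i$ for $i\ge1$.

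By the Karush--Kuhn--Tucker conditions, there are $\kappa\in\R$ and a probability vector $(p_0,\dots,p_n)$, supported on the indices $k$ that attain the minimum in $\Psi(\tau)$, with the following property. The sums $\omega_i=p_0+\dots+p_i$ satisfy
\[
\omega_i\lambda_i=\kappa\quad(1\le i\le n),\qquad \omega_0A_*\le\kappa,\qquad(\kappa-\omega_0A_*)\tau_0=0 .
\]
Since $\Phi_i(\tau_i)=\lambda_i\tau_i-D_i(\lambda_i)$, we get
\begin{equation}\label{eq:dual}
-\Psi^*=-\sum_{i=0}^n\omega_i\Phi_i(\tau_i)=\sum_{i=1}^n\omega_iD_i(\lambda_i)-\kappa t' .
\end{equation}
Note that $\omega_i\sqrt{(\lambda_i)_+}\le\sqrt{\kappa_+}$ and $\sum|J_i|\le Ct$. So by Lemma \ref{lem:ode}(d), the right side of \eqref{eq:dual} is at most $C(1+\sqrt{\kappa_+})t-\kappa t'$. It is positive, and $\kappa\ge A_*$. Hence $|\kappa|\le C$. Also $\lambda_i\ge A_*$ whenever $\omega_i>0$.

\medskip\noindent\textbf{Step 3: an admissible pair.}
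Let $\ep=2\pi^2/R^2$ and $\kappa'=\kappa+\ep$. On the steps of the $i$th piece, set $\theta_j=\omega_i$ if $\omega_i>0$, and $\theta_j=\eta$ if $\omega_i=0$. Here $\eta>0$ is smaller than $\ep/\bar\lambda$ and than every positive $\omega_i$. Then $(\kappa',\theta)$ is admissible.

If $\omega_i=0$ for some $i\ge1$, then $\kappa=0$ and $\kappa'/\eta>\bar\lambda$. The steps of that piece then contribute nonnegative terms to $F_\Gamma$, by Lemma \ref{lem:ode}(b).

Now let $\omega_i>0$. Put $\lambda_i'=\kappa'/\omega_i\ge\lambda_i+\ep$, and let $\beta$ be the wall of the leg that contains the piece. We claim that
\begin{equation}\label{eq:gap}
\lambda_i'+a^2\ge\Lambda(I(\alpha_i,\beta))+\ep/2 .
\end{equation}
If $A\le0$, then $\lambda_i\ge A$, and \eqref{eq:gap} holds for any position of $\beta$. If $A>0$, then $\kappa\ge0$, so $\lambda_i\ge\lambda_k>\nu_k$ for all $k\ge i$. Every subinterval of $I(\alpha_i,\beta)$ of length at most $R$ lies in some $J_k$ with $k\ge i$. So \eqref{eq:gap} follows from Lemma \ref{lem:ode}(e).

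We also have $\lambda_i'+a^2\ge\min\{\Lambda_1,a^2\}\ge-M$. Apply Lemma \ref{lem:ode}(c), then the monotonicity of $\Delta$, then Lemma \ref{lem:ode}(d):
\begin{align*}
\sum_{j\in\text{piece }i}d_j(\lambda_i')=d(\lambda_i';\alpha_i,\alpha_i',\beta)
&\ge\log\Delta_{I(\alpha_i,\alpha_i')}(\lambda_i+a^2)+a(\alpha_i'-\alpha_i)-C\log R\\
&\ge D_i(\lambda_i)-CR\big(1+\sqrt{(\lambda_i)_+}\big).
\end{align*}
Multiply by $\omega_i$ and sum over $i$. Using $|\kappa|\le C$ and \eqref{eq:dual}, we find
\[
W_\Gamma(t)\ge F_\Gamma(t;\kappa',\theta)\ge\sum_{i=1}^n\omega_iD_i(\lambda_i)-CnR-(\kappa+\ep)t\ge-\Psi^*-Ct^{2/3}.
\]
With \eqref{eq:chain}, this proves \eqref{eq:lower}. If $A\le0$, then \eqref{eq:gap} also holds for an infinite wall, so \eqref{eq:lower} holds with $W^\infty(t,m)$ in place of $W_\Gamma(t)$. Together with the upper bounds, this proves Theorem \ref{thm:rate}.\qed

\subsection{Proof of Theorem \ref{thm:speed}}

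By Theorem \ref{thm:rate}, $\ur(s)$ and $\orr(s)$ are the lower and upper limits of $-t^{-1}\log u(t,st)$. Let $s^*=\sup\{s\ge0:\ur(s)=0\}$.

We first show that $\oc\le s^*$ for every $g$. Let $0<s<\oc$. There are $t_n\to\infty$ and $x_n>st_n$ with $\inf_nu(t_n,x_n)>0$. By Lemma \ref{lem:par}(a), we may assume $x_n/t_n\to s'\in[s,\infty)$. Put $t_n'=t_n+1+|x_n-s't_n|$. Harnack's inequality gives $u(t_n',s't_n')\ge e^{-o(t_n)}$. So $\ur(s')=0$ and $s\le s^*$.

\medskip\noindent(a) Let $s>0$ and $\ur(s)=0$. Then $u(t_n,st_n)\ge e^{-o(t_n)}$ along a sequence $t_n\to\infty$. For each $\ep>0$, Lemma \ref{lem:par}(d) gives $u((1+\ep)t_n,st_n)\ge\delta$ for large $n$. Hence $\oc\ge s$, and so $\oc=s^*$.

If $0<s<\uc$, then clearly $\orr(s)=0$. Conversely, let $\orr(s)=0$ and $0<s'<s$. For $0<x<s't$, put $t_0=\max\{1,x/s\}$. Then $u(t_0,x)\ge e^{-o(t)}$ uniformly in $x$, and $t-t_0\ge(1-s'/s)t$ for large $t$. Lemma \ref{lem:par}(d) gives $u(t,x)\ge\delta$. Hence $\uc\ge s$.

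\medskip\noindent(b) We show that $s^*(g)\le\oc(g+\ep)$ for $0<\ep\le1$. Let $U\ge u$ be the solution for the profile $g+\ep$ with the same initial datum. Let $s'>\oc(g+\ep)$. For some $t_0>0$, we have $U\le\ep/2$ in the region $\Omega=\{t\ge t_0,\ x\ge s't\}$. There
\[
U_t-U_{xx}\ge(g+\ep/2)U,\qquad \phi_t-\phi_{xx}\ge-\phi\quad\text{for }\phi=e^{s't-x}.
\]
By concavity of the geometric mean, $B=U^{1-\eta}\phi^\eta$ satisfies $B_t-B_{xx}\ge gB$ in $\Omega$ if $\eta>0$ is small. On the line $x=s't$ we have $u\le U\le B$. At $t=t_0$ we have $u\le U^{1-\eta}u^\eta\le CB$, by Lemma \ref{lem:par}(a). Therefore $u\le CB\le Ce^{-\eta(x-s't)}$ in $\Omega$. So $\ur(s)>0$ for all $s>s'$, as required.

We have shown that
\[
\oc(g+r)\le s^*(g+r)\le\oc(g+r+\ep)\qquad\text{for all }r\in\R,\ 0<\ep\le1 .
\]
The function $r\mapsto\oc(g+r)$ is nondecreasing, so it has at most countably many discontinuities. At every other $r$, we get $\oc(g+r)=s^*(g+r)$.\qed

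\appendix

\section{Proof of Lemma \ref{lem:cross}}\label{app:cross}

By reflection we may assume $\alpha<\alpha'$. Write $J=(\alpha_-,\alpha_+)$, so that $|J|\le3\ell$. Let $Z(r,y)$ solve
\[
Z_r=\cL Z\ \text{ in }J,\qquad Z(0,\cdot)=0,\qquad Z(\cdot,\alpha_-)=\mathbf 1_{[0,1]},\qquad Z(\cdot,\alpha_+)=0 .
\]
For $r\le2$ we have $Z\le e^{2M}$. For $r>1$, the function $e^{ay}Z$ evolves under a self-adjoint Dirichlet semigroup whose $L^2$ norm at time $r$ is $e^{\nu r}$. With the local $L^2$--$L^\infty$ estimate, this gives
\begin{equation}\label{eq:Zsup}
0\le Z(r,y)\le e^{C\ell+\nu_+r}.
\end{equation}

\medskip\noindent\textbf{Step 1: the flux at the far end.}
Let $\lambda>\nu$ satisfy $D'(\lambda)=\tau$, and put $E=\lambda+a^2$. Let $S$ be the sum of independent exponential random variables with rates $E-e_n$, $n\ge1$. Then $S$ has mean $\tau$. By \eqref{eq:had}, its density $f$ has Laplace transform $\Delta_J(E)/\Delta_J(E+\zeta)$. This representation of passage times is classical \cite{KM,Kent}.

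Solving the transformed boundary value problem shows that the Laplace transform of $-Z_y(\cdot,\alpha_+)$ at a large $\zeta$ is that of $\mathbf 1_{[0,1]}$ multiplied by $e^{-a|J|}/\Delta_J(\zeta+a^2)$. By uniqueness of Laplace transforms,
\begin{equation}\label{eq:flux}
-Z_y(\tau+1,\alpha_+)=\frac{e^{-a|J|}}{\Delta_J(E)}\int_\tau^{\tau+1}e^{\lambda r}f(r)\,dr .
\end{equation}

Log-concavity is preserved by convolution and by nondegenerate weak limits. So $f$ is log-concave, and so is $P(r)=\mathbb P(S\ge r)$. We use Gr\"unbaum's inequality in the form of \cite{LV}: a random variable with a log-concave density lies on each side of its mean with probability at least $1/e$. Thus $1/e\le P(\tau)\le1-1/e$. Since $\log P$ is concave and $P(0)=1$, we have $P(\tau+1)\le P(\tau)^{1+1/\tau}$. Therefore
\[
\int_\tau^{\tau+1}f\ge e^{-1}\big(1-(1-e^{-1})^{1/\tau}\big)\ge\frac1{C(1+\tau)} .
\]
We have $\lambda>\nu\ge-C$, $|J|=\alpha'-\alpha+2R$ and $\log(1+\tau)\le CR$. So \eqref{eq:flux} gives $|Z_y(\tau+1,\alpha_+)|\ge e^{\Phi(\tau)-CR}$. The boundary gradient estimate bounds the left side by $C\sup Z$, taken over $[\tau,\tau+1]\times[\alpha_+-1,\alpha_+]$. Hence this rectangle contains a point $(r_1,y_1)$ with
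\begin{equation}\label{eq:Zlow}
Z(r_1,y_1)\ge e^{\Phi(\tau)-CR}.
\end{equation}

\medskip\noindent\textbf{Step 2: comparison with $v$.}
Put $h=\min\{e^{-C_1R}v(t_0,\alpha),\ e^{-C_1\ell-\nu_+\tau}\}$, with $C_1$ large. By Harnack's inequality, $v(t_0+R+r,\alpha_-)\ge h$ for $0\le r\le1$. By \eqref{eq:Zsup}, $hZ\le1/t$ for $r\le\tau+1$. Hence $he^{-r/t}Z$ is a subsolution of \eqref{eq:v} for these times, and
\[
v(t_0+R+r_1,y_1)\ge e^{-2}hZ(r_1,y_1).
\]
Apply \eqref{eq:Zlow}, and then Harnack's inequality once more:
\[
\log v(t_0+\tau+3R,\alpha')\ge\min\{\log v(t_0,\alpha),\ -C\ell-\nu_+\tau\}+\Phi(\tau)-CR .
\]
It remains to check that $\Phi(\tau)-\nu_+\tau\ge\min\{\Phi(\tau),0\}-C\ell$. This is clear if $\nu\le0$ or $\tau\le\ell$, since $\nu\le M$. Otherwise, Lemma \ref{lem:ode}(d) gives $D(\nu+q)\le C\ell(1+\sqrt q)$ for $q>0$. Then
\[
\Phi(\tau)-\nu\tau\ge\inf_{q>0}\{q\ell-C\ell(1+\sqrt q)\}\ge-C'\ell .
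\]
This completes the proof.\qed

\section{Proof of Lemma \ref{lem:tails}}\label{app:tails}

We begin with a criterion for (L$_+$). Fix $E>\Lambda_+$. By Lemma \ref{lem:ode}(c), for integers $r\ge1$ and large $j$,
\[
\Big|\log\frac{\psi_E^+(jr)}{\psi_E^+((j+1)r)}-\log\Delta_{(jr,(j+1)r)}(E)\Big|\le C_E ,
\]
with $C_E$ independent of $r$. Also, $(\psi_E^+)'/\psi_E^+$ is bounded near $+\infty$. Suppose that, for each $r$, the Ces\`aro means of $\log\Delta_{(jr,(j+1)r)}(E)$ over large $j$ converge to some $b_r$. Then the upper and lower limits of $-y^{-1}\log\psi_E^+(y)$ are within $C_E/r$ of $b_r/r$. So $\gamma_+(E)$ exists and equals $\lim b_r/r$.

In Example \ref{ex}, this sequence is bounded, and it agrees with the one for constant $g$ outside a set of indices of density zero. This gives the value of $\gamma_+$ used there.

Now let $g=g_*$. In the random case, $\Lambda_1$ is almost surely constant. Given $\ep>0$, there is $r$ such that the set of $y>0$ with $\Lambda((y,y+r))>\Lambda_1-\ep$ is relatively dense in the periodic and almost periodic cases. In the random case it has a positive density, by Birkhoff's theorem. In all cases it meets $(pm,qm-r)$ for large $m$. This proves (U$_+$), with $\Lambda_+=\Lambda_1$.

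For $E>\Lambda_1$, the number $\Delta_J(E)$ is positive and depends continuously on the coefficient. So the sequence in the criterion is almost periodic in the deterministic cases. In the random case it is bounded and stationary. Its Ces\`aro means therefore converge. In the random case this holds almost surely for all rational $E>\Lambda_1$. The existence of $\gamma_+(E)$ then extends to all $E>\Lambda_1$, by the monotonicity and concavity in Lemma \ref{lem:ode}(b).

Finally, let $g-g_*\to0$ at $+\infty$. Replacing $g_*$ by $g$ changes $\Lambda(I)$ by at most $\sup_I|g-g_*|$. So $\Lambda_+$ and (U$_+$) are preserved. Let $\gamma_*$ be the exponent of $g_*$, and let $0<\ep<E-\Lambda_+$. Apply \eqref{eq:min} twice, on a half-line where $|g-g_*|\le\ep$. It shows that the upper and lower limits of $-y^{-1}\log\psi_E^+(y)$ lie between $\gamma_*(E-\ep)$ and $\gamma_*(E+\ep)$. Since $\gamma_*$ is concave, it is continuous, and (L$_+$) follows.\qed

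\end{document}
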